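\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fI}{\mathfrak I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
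\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\title[A Tensor Formula for Bernstein-Sato Polynomials]{A Tensor Formula for Bernstein-Sato Polynomials of Sums of Products of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Substituting ideals on different nonsingular varieties into a monomial ideal $\Phi$ gives an ideal on their product. We compute its Bernstein-Sato polynomial, with multiplicities, from those of the powers of the given ideals whenever the Rees algebra of $\Phi$ is Cohen-Macaulay. The case $\Phi=(x_1x_2)$ is the tensor property of Shi-Zuo, Lee and Xu-Zuo. For two ideals we determine the roots for every $\Phi$. Counterexamples show that the first result does not extend to all $\Phi$ in two variables, nor the second to three ideals. For all $\Phi$ we bound the multiplicities from below, and deduce that the substitution preserves the strong monodromy conjecture.
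\end{abstract}

\maketitle
\tableofcontents

\subsection*{Convention}
We write $\N=\{0,1,\dots\}$, denote standard basis vectors by $\epsilon_i$, and order tuples componentwise. For a tuple $z$ and $c\in\N^l$, put $|z|=\sum z_j$ and $\ff zc=\prod_j z_j(z_j-1)\cdots(z_j-c_j+1)$. For $u\in\Z^l$, the tuple $u_-$ has entries $\max(-u_j,0)$. Zero sets and vanishing ideals are denoted by $Z(\cdot)$ and $I(\cdot)$. Unmarked tensor products are over $\C$.

\section{Introduction}

Let $\fa$ be a non-zero ideal sheaf on a nonsingular integral complex variety $X$. If $X$ is affine with ring of differential operators $D$, and $f_1,\dots,f_l$ are non-zero generators of $\fa$, then the Bernstein-Sato polynomial $b_\fa(s)$ of \cite{BMS06a} is the monic polynomial of least degree with
\begin{equation}\label{def}
b_\fa(|z|)\,f^z\in\sum_{u\in\Z^l,\ |u|=1}D[z]\cdot\ff z{u_-}f^{z+u}.
\end{equation}
In general one takes the least common multiple over an affine cover. For $l=1$ this is the classical polynomial $b_f(s)$. We write $W_\fa$ for the set of roots of $b_\fa$.

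Answering questions of Budur \cite{Bud12} and Popa \cite{Pop18}, Shi and Zuo \cite{SZ24} proved the tensor property $b_{D_1\otimes D_2}=b_{D_1}b_{D_2}$ for effective divisors on the two factors of a product. Lee \cite{Lee24} obtained it independently for functions. Shi and Zuo asked whether $b_{\fa_1\fa_2}=b_{\fa_1}b_{\fa_2}$ holds for ideals in disjoint sets of variables, and Xu and Zuo \cite{XZ26} recently proved this. There is also a rule for the sum $\fa_1+\fa_2$, see \cite[Theorem 5]{BMS06a}.

These rules can be iterated only as long as each ideal occurs once. They do not cover $\fa_1^2+\fa_1\fa_2$ or $\fa_1\fa_2+\fa_1\fa_3+\fa_2\fa_3$. To treat all such expressions, we fix the following setting for the whole paper. For $1\le i\le r$, let $\fa_i$ be a non-zero proper ideal sheaf on a nonsingular integral complex variety $X_i$, and put $b_i=b_{\fa_i}$, $W_i=W_{\fa_i}$. Let
\[
\Phi=(x^{a_1},\dots,x^{a_m})\subset\C[x_1,\dots,x_r],\qquad a_j=(a_{1j},\dots,a_{rj}),
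\]
be a non-zero proper monomial ideal. On $X_1\times\dots\times X_r$ consider
\[
\Phi(\fa)=\Phi(\fa_1,\dots,\fa_r)=\sum_{j=1}^m\fa_1^{a_{1j}}\cdots\fa_r^{a_{rj}}.
\]

\begin{problem}\label{prob}
Is $b_{\Phi(\fa)}$ determined by $\Phi$ and the Bernstein-Sato polynomials of the ideals $\fa_i^k$?
\end{problem}

Powers have to be allowed, because $b_\fa$ does not determine $b_{\fa^2}$, see subsection \ref{motiv}. For $k\ge1$ let $b_i^{[k]}(s)$ be the monic scalar multiple of $b_{\fa_i^k}(s/k)$, and put $b_i^{[k]}=1$ for $k\le0$. With $\ell_i(\sigma)=\sum_{j=1}^ma_{ij}\sigma_j$, define
\begin{equation}\label{formula}
\fI=\Big(\ \ff\sigma{u_-}\prod_{i=1}^rb_i^{[\ell_i(u)]}\big(\ell_i(\sigma)\big)\ :\ u\in\Z^m,\ |u|=1\ \Big)\subset\C[\sigma_1,\dots,\sigma_m].
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
There is a monic polynomial $\beta(s)$ of least degree with $\beta(|\sigma|)\in\fI$, and $b_{\Phi(\fa)}$ divides it. We have
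\[
b_{\Phi(\fa)}(s)=\beta(s)
\]
in each of the following cases:

\noindent{\rm(a)} the Rees algebra $\bigoplus_{k\ge0}\Phi^k$ is Cohen-Macaulay, and the $\fa_i$ are arbitrary;

\noindent{\rm(b)} $\Phi$ is arbitrary, and no $b_i$ has two roots differing by a non-zero integer.
\end{theorem}

For $\Phi=(x_1\cdots x_r)$ the Rees algebra is a polynomial ring and $\beta=b_1\cdots b_r$. So Theorem \ref{main} contains the product formulas of \cite{SZ24,Lee24,XZ26}. Normal affine semigroup rings are Cohen-Macaulay \cite{Hoc72}, and powers of integrally closed ideals of $\C[x_1,x_2]$ are integrally closed \cite[Appendix 5]{ZS60}. This gives a large supply of further cases.

\begin{corollary}
The equality $b_{\Phi(\fa)}=\beta$ holds for all $\fa_i$ if all powers of $\Phi$ are integrally closed. In particular, it holds for every integrally closed monomial ideal $\Phi\subset\C[x_1,x_2]$.
\end{corollary}

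The roots have a simpler description. For $n\in\N^r$ let $\ord_\Phi(n)=\max\{k:x^n\in\Phi^k\}$. Let $\Sigma\subset\C^r\times\C$ be the Zariski closure of the graph of $\ord_\Phi$, and put
\[
W=\{\gamma_0\in\C\ :\ (\gamma,\gamma_0)\in\Sigma\text{ for some }\gamma\in W_1\times\dots\times W_r\}.
\]

\begin{theorem}\label{roots}
We always have $W_{\Phi(\fa)}\subseteq W$. Equality holds in cases {\rm(a)} and {\rm(b)} of Theorem \ref{main}. If $r=2$, equality holds for all $\Phi$, $\fa_1$ and $\fa_2$.
\end{theorem}

For example, $\Phi=(x_1^2,x_1x_2)$ has $\ord_\Phi(n)=\min(n_1,\lfloor(n_1+n_2)/2\rfloor)$. So the roots for $\fa_1^2+\fa_1\fa_2$ are the numbers $\gamma_1$, $(\gamma_1+\gamma_2)/2$ and $(\gamma_1+\gamma_2-1)/2$ with $\gamma_i\in W_i$.

One would like to remove the hypotheses from both theorems. This is impossible, even if one changes the formulas: for general $\Phi$ the answer to Problem \ref{prob} is negative.

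\begin{theorem}\label{sharp}
For $r=2$ and for $r=3$ there are $\Phi$ and ideals $\fa_1,\fa_1',\fa_2,\dots,\fa_r$ with $b_{\fa_1^k}=b_{(\fa_1')^k}$ for all $k\ge1$, such that respectively

\noindent{\rm(1)} $b_{\Phi(\fa_1,\fa_2)}\ne b_{\Phi(\fa_1',\fa_2)}$;

\noindent{\rm(2)} $W_{\Phi(\fa_1,\fa_2,\fa_3)}\ne W_{\Phi(\fa_1',\fa_2,\fa_3)}$.
\end{theorem}

The harder half of the tensor property, the divisibility $b_1b_2\mid b_{\fa_1\fa_2}$, does have an extension to all $\Phi$. For $n\in\R_{\ge0}^r$ let $\nu(n)=\min_{j\le m}n\cdot a_j$. The maximal domains of linearity of $\nu$ and their faces form the normal fan of the Newton polyhedron of $\Phi$. For a cone $C$ of this fan, let $I_C$ be the set of $i$ such that $n_i$ does not vanish identically on $C$.

\begin{theorem}\label{lower}
Let $C\ne0$ be a cone of the normal fan. For $i\in I_C$, let $-\alpha_i$ be a root of $b_i$ of multiplicity $e_i$. If $\sum_{i\in I_C}\alpha_in_i=\lambda\nu(n)$ on $C$, then $-\lambda$ is a root of $b_{\Phi(\fa)}$ of multiplicity at least
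\[
\dim C+\sum_{i\in I_C}(e_i-1).
\]
\end{theorem}

We apply this to the monodromy conjecture of Igusa and Denef-Loeser \cite{Igu00,DL98}. The zeta function of an ideal is
\[
Z_\fa(t)=\sum_{n\ge0}\operatorname{vol}\{\ord\fa=n\}\,t^n\in\Bbbk[[t]],\qquad t=q^{-s}.
\]
In the $p$-adic case $\fa$ is an ideal of a polynomial ring over $\Z$, the volume is the Haar measure on $\Z_p$-points, $\Bbbk=\R$ and $q=p$. In the motivic case the volume is the motivic measure on arcs, $q=\mathbb L$, and we take for $\Bbbk$ the completed Grothendieck ring of complex varieties.

\begin{conjecture}[strong monodromy conjecture]\label{smc}
Write $b_\fa=\prod_\alpha(s+\alpha)^{e_\alpha}$, and in the $p$-adic case let $p$ be large. For sufficiently divisible $N$, the series $Z_\fa(t)\prod_\alpha(1-q^{-N\alpha}t^N)^{e_\alpha}$ is a polynomial.
\end{conjecture}

In the $p$-adic case $Z_\fa$ is rational, with denominator a product of factors $1-p^{-a}t^{N'}$, see \cite{VZ08}. So there the conjecture says that the real part of a pole of order $e$ is a root of multiplicity at least $e$.

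\begin{corollary}\label{smccor}
If the $p$-adic (resp.\ motivic) Conjecture \ref{smc} holds for $\fa_1,\dots,\fa_r$, then it holds for $\Phi(\fa)$, for every $\Phi$.
\end{corollary}

For products this was observed in \cite{SZ24,XZ26}. For $\fa_i=(x_i)$, the $p$-adic statement without multiplicities is the theorem of Howald, Musta\c t\u a and Yuen \cite{HMY07}, who also work with the normal fan.

Section \ref{prelim} attaches a chain of $\C[s]$-modules to an ideal and a family of polynomial ideals to $\Phi$. Section \ref{tensor} combines them to prove Theorem \ref{main}. Section \ref{general} proves the remaining results.

\begin{remark}
Several ingredients have earlier sources. Treating functional equations as statements about $\C[s]$-submodules comes from \cite{SZ24,Lee24}, and splitting off $f^s$ by evaluation at a point is used in \cite{Lee24}. The averaging map \eqref{average} extends the map constructed for products in \cite[Section 4]{XZ26}. For functions, the $b^{[k]}$ are the power $b$-functions of L\H orincz and Yang \cite{LY26}. The regular sequence in Lemma \ref{koszul} is familiar from hypergeometric systems \cite{Ado94,MMW05}. Differentiating an integral over a polytope with respect to its facets is an idea of Pukhlikov and Khovanskii \cite{PK92}. Theorem \ref{sharp}(2) rests on an example of Saito \cite{Sai21}.
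\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{Basics}
We use the following facts from \cite{BMS06a}. The polynomial $b_\fa$ exists, is independent of the generators, and is the least common multiple of its analogues on the members of any open cover. Its roots are negative rational numbers, and it has a root if $\fa$ is proper. For the ideal of a nonsingular subvariety of codimension $n$ it is $s+n$.

Replacing each $X_i$ by the disjoint union of the members of a finite affine cover changes none of our polynomials. So in the proofs we take $X_i$ affine, possibly disconnected, and we choose generators of $\fa_i$ that are non-zero-divisors.

The next result is needed only for Theorem \ref{sharp}(2). It is stated for analytic germs in \cite{Sai21}, and passes to a Zariski neighbourhood by faithful flatness.

\begin{theorem}[{\cite[Example 4.2]{Sai21}}]\label{saito}
There are a non-constant regular function $f$ on a nonsingular integral affine variety $U$ and a rational number $0<\alpha<1$ such that $b_f(-\alpha)=0$ and $f^{-\alpha}\in D\cdot f^{1-\alpha}$.
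\end{theorem}

We also need a standard fact on falling factorials, cf.\ \cite[Section 3.2]{SST00}.

\begin{lemma}\label{falling}
Let $U\subseteq\N^l$ satisfy $U+\N^l\subseteq U$. The polynomials $\ff z\mu$ with $\mu\in U$ span the ideal of polynomials vanishing on $\N^l\setminus U$. The set $\N^l\setminus U$ is a finite union of sets $\mu+\N^F$ with $F\subseteq\{1,\dots,l\}$.
\end{lemma}

\begin{proof}
The $\ff z\mu$ with $\mu\in\N^l$ form a basis of $\C[z]$, and $\ff z\mu$ is non-zero at $\mu'\in\N^l$ exactly when $\mu'\ge\mu$. So those with $\mu\in U$ vanish on $\N^l\setminus U$. If the expansion of a polynomial involves some $\mu\notin U$, then the polynomial is non-zero at a minimal such $\mu$. The last assertion holds because $U$ has finitely many minimal elements.
\end{proof}

\subsection{The chain of an ideal}\label{chain}
Let $X=\Spec A$ and $\fa=(f_1,\dots,f_l)$. Put $A_f=A[1/(f_1\cdots f_l)]$, $s=|z|$ and $\delta=f^z$. On $A_f[z]\delta$, let $t_j$ be the shift $z_j\mapsto z_j+1$, so that $t_j\delta=f_j\delta$, and let $\partial_j=-z_jt_j^{-1}$. These operators commute with $D$ and satisfy the Weyl relations. For $k\in\Z$ and $c,c'\in\N^l$ set
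\[
\cW_k=\sum_{|c'|-|c|=k}D\,\partial^ct^{c'},\qquad E(k)=\cW_k\delta,\qquad
\delta_{c,c'}=(-\partial)^ct^{c'}\delta=\ff zcf^{z-c+c'}.
\]
We have $\cW_k\cW_{k'}\subseteq\cW_{k+k'}$ and $z_j=-\partial_jt_j\in\cW_0$. Hence $E(1)$ is the right side of \eqref{def}.

From now on we \emph{define} the monic polynomial $b^{[k]}$, for $k\ge0$, by
\[
E(k)\cap\C[s]\delta=b^{[k]}(s)\,\C[s]\delta,
\]
and we put $b^{[k]}=1$ for $k<0$. At the end of subsection \ref{proofmain} we shall see that this agrees with the introduction. Inside $V=A_f[z]\delta\otimes_{\C[s]}\C(s)$ define
\[
L(k)=\sum_{|c'|-|c|=k}D[s]\cdot\frac{\delta_{c,c'}}{\ff s{|c|}},\qquad L=\sum_{k\in\Z}L(k).
\]

\begin{lemma}\label{lattice}
{\rm(1)} We have $L(k+1)\subseteq L(k)$ and $E(k)\subseteq L(k)$. The second inclusion becomes an equality after localizing at $s=\gamma$ for any $\gamma\notin\N$.

\noindent{\rm(2)} We have $b_\fa(s+k)E(k)\subseteq E(k+1)$ for all $k$. For $k\ge0$, the polynomial $b^{[k]}$ divides $\prod_{0\le j<k}b_\fa(s+j)$, and $b^{[k]}E(0)\subseteq E(k)$.

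\noindent{\rm(3)} There is a $\C(s)$-linear map $\ev:V\to\C(s)$ with $\ev(\delta)=1$ and $\ev(L)\subseteq\C[s]$.

\noindent{\rm(4)} We have $L(k)\cap\C(s)\delta=b^{[k]}\C[s]\delta$ for all $k$. In particular $b^{[k]}\mid b^{[k+1]}$.
\end{lemma}

\begin{proof}
(1) Since $\sum_jf_j\delta_{c+\epsilon_j,c'}=(s-|c|)\delta_{c,c'}$, each generator of $L(k+1)$ lies in $L(k)$. The rest holds because the denominators have their roots in $\N$.

(2) For $Q\in\cW_k$ and $\varphi\in\C[s]$ we have $Q\varphi(s)=\varphi(s+k)Q$. Apply $\cW_k$ to $b_\fa(s)\delta\in E(1)$ and iterate. For the last assertion, apply $\cW_0$ to $b^{[k]}\delta\in E(k)$.

(3) Evaluate the coefficient of $\delta$ at a point of $\Spec A_f$ and at $z=(s,0,\dots,0)$. This sends each $\ff zc/\ff s{|c|}$ to $0$ or $1$, so it sends $L$ into $\C[s]$.

(4) Let $\varphi\delta\in L(k)$. By (3), $\varphi$ is a polynomial, which settles the case $k\le0$. If $k\ge1$, then $\ff sN\varphi\delta\in E(k)$ for some $N$, so $b^{[k]}\mid\ff sN\varphi$. By (2) the roots of $b^{[k]}$ are negative, so $b^{[k]}\mid\varphi$.
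\end{proof}

The objects attached to $\fa_i$ carry the index $i$, as in $z_i$, $s_i$, $\delta_i$, $L_i(k)$. From here on $P=\C[s_1,\dots,s_r]$, $\delta=\bigotimes_i\delta_i$ and $L=\bigotimes_iL_i$. For $v\in\Z^r$ we put
\[
E(v)=\bigotimes_iE_i(v_i),\qquad L(v)=\bigotimes_iL_i(v_i),\qquad b^{[v]}=\prod_ib_i^{[v_i]}(s_i)\in P.
\]

\subsection{The Rees semigroup of $\Phi$}\label{rees}
Put $h_j=1$ for $j\le m$. Extend the list of exponents by $a_{m+i}=\epsilon_i$ and $h_{m+i}=0$ for $1\le i\le r$. Let $\sA$ be the matrix with columns $(a_j,h_j)$, $1\le j\le m+r$. Set
\[
S=\sA\N^{m+r}=\{(n,k)\in\N^r\times\N:x^n\in\Phi^k\},\qquad
\overline S=\{(n,k)\in\N^r\times\N:x^n\in\overline{\Phi^k}\}.
\]
Then $\C[S]$ is the Rees algebra of $\Phi$, and $\C[\overline S]$ is its normalization. Let $T=\C[\sigma_1,\dots,\sigma_{m+r}]$. We make $T$ a free $P[s]$-algebra by putting $(s_1,\dots,s_r,s)=\sA\sigma$.

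For $v\in\Z^r$ let
\[
J_v=\operatorname{span}\{\ff\sigma\mu:\mu\in\N^{m+r},\ \sA\mu+(v,1)\in S\},
\]
and define $\overline J_v\supseteq J_v$ in the same way from $\overline S$. By Lemma \ref{falling} these are ideals of $T$, and they increase with $v$. Let $\Sigma_v\subseteq\C^{r+1}$ be the Zariski closure of
\[
\Omega_v=\{\zeta\in S:\zeta+(v,1)\notin S\}.
\]
Thus $\Sigma_0=\Sigma$. By Lemma \ref{falling}, $\Omega_v$ is a finite union of sets $\sA(\mu+\N^F)$, and $Z(J_v)$ is the union of the corresponding spaces $\mu+\C^F$. We obtain
\begin{equation}\label{sigma}
\Sigma_v=\sA Z(J_v),\qquad I(\Sigma_v)\subseteq J_v,\qquad \Sigma_v+(v,0)\subseteq\Sigma\ \text{ if }v\ge0 .
\end{equation}

In the next two lemmas, fix $I\subseteq\{1,\dots,r\}$ and $\gamma_i\in\C\setminus\N$ for $i\in I$, and let $\pi_I$ be the sequence $(s_i-\gamma_i)_{i\in I}$. Let $J_v^I$ be the union of the $J_{v'}$ with $v'_i=v_i$ for $i\in I$. Since $T$ is noetherian, it is one of these ideals. Define $\overline J{}_v^I$ similarly.

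\begin{lemma}\label{finite}
The ideal $J_v^I+(\pi_I)$ contains a non-zero polynomial in $s$.
\end{lemma}

\begin{proof}
By the Nullstellensatz it suffices to show that $s$ takes at most one value on $(\mu+\C^F)\cap Z(\pi_I)$, whenever $\mu\in\N^{m+r}$ and $\mu+\C^F\subseteq Z(J_v^I)$. Suppose not. Then there is $u'\in\Z^F$ with $s(u')>0$ and $s_i(u')=0$ for $i\in I$. As $\gamma_i\notin\N$, no $s_i$ with $i\in I$ is constant on $\mu+\C^F$. So these $s_i$ are positive at $u''=\sum_{j\in F}\epsilon_j$.

For $M\gg K\gg0$, the vector $u=Mu'-Ku''$ satisfies $s(u)\ge1$ and $s_i(u)\le v_i$ for $i\in I$. Choose $\mu'\in\mu+\N^F$ with $\mu'+u\ge0$. From $\sA(\mu'+u)\in S$ we get $\sA\mu'+(v',1)\in S$ for some $v'$ that agrees with $v$ on $I$. Thus $\ff\sigma{\mu'}\in J_v^I$. This polynomial does not vanish at $\mu'$, a contradiction.
\end{proof}

\begin{lemma}\label{koszul}
If $\C[S]$ is Cohen-Macaulay, then the Koszul homology $H_1(\pi_I;T/J_v^I)$ is zero. For every $\Phi$ we have $H_1(\pi_I;T/\overline J{}_v^I)=0$.
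\end{lemma}

\begin{proof}
Write $J=J_v^I=J_{v'}$, and denote the monomials of $\C[S]$ by $\chi^\zeta$. Grade $H=\C[S][\xi_1,\dots,\xi_{m+r}]$ by $\Z^{r+1}$, with $\deg\xi_j=-(a_j,h_j)$. Map $T$ to $H_0$ by $\sigma_j\mapsto\chi^{(a_j,h_j)}\xi_j$.

Take a $d$-dimensional face of the cone spanned by $S$. On the corresponding $d$-dimensional torus orbit of $\Spec\C[S]$, the function $\chi^{(a_j,h_j)}$ is non-zero exactly for the columns in that face, and these columns have rank $d$. So over this orbit, $s_1=\dots=s_r=s=0$ is a linear system of rank $d$ in $\xi$. Hence $s_1,\dots,s_r,s$ cut out a subset of codimension $r+1$ in $\Spec H$. They are homogeneous for a suitable positive grading of the Cohen-Macaulay ring $H$. Therefore they form a regular sequence on $H$, and on its direct summand $H_{(v',1)}$.

The $T$-module $H_{(v',1)}$ is isomorphic to the span of the $\sigma^\mu$ with $\sA\mu+(v',1)\in S$. This is the associated graded module of $J$ for the filtration by degree. It follows that $H_1(\pi_I,s-\gamma_0;J)=0$ for every $\gamma_0\in\C$. Thus $J/\pi_IJ$ has no $\C[s]$-torsion. Now $H_1(\pi_I;T/J)$ embeds in $J/\pi_IJ$, because $H_1(\pi_I;T)=0$, and it is killed by $J+(\pi_I)$. By Lemma \ref{finite} it is zero.

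The same proof works for $\overline S$, since $\C[\overline S]$ is Cohen-Macaulay \cite{Hoc72} and $\overline J{}_v^I\supseteq J_v^I$.
\end{proof}

\section{The tensor formula}\label{tensor}

\subsection{Motivations}\label{motiv}
The shape of \eqref{formula} is suggested by monomial ideals. If $\fa_i=(x_i)$, then $b_i^{[k]}=(s+1)\cdots(s+k)$, and $\fI$ is the ideal from which Budur, Musta\c t\u a and Saito compute $b_\Phi$, see \cite[Section 4]{BMS06a} and \cite{BMS06b}. If instead $\Phi=(x_1,x_2)$, then $\fI=(b_1(\sigma_1),b_2(\sigma_2))$, which gives their rule for sums.

To see why powers are needed, let $\fa$ be the product of the ideals of a plane and a line in $\mathbb A^3$. Whether they meet transversally or are disjoint, $b_\fa=(s+1)(s+2)$. But $b^{[2]}$ is $(s+1)(s+2)^2(s+3)$ in the first case and $(s+1)(s+2)(s+3)$ in the second.

For a product, only the members $L_i(1)$ of the chains matter. For general $\Phi$ all the $L_i(k)$ enter together. The main task is to replace them simultaneously by the rank one submodules $b_i^{[k]}\C[s_i]\delta_i$.

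\subsection{Reduction to commutative algebra}
From now on $b=b_{\Phi(\fa)}$, and $D$ is the ring of differential operators on $\prod X_i$. Let $f_{i1},f_{i2},\dots$ be the chosen generators of $\fa_i$, and let $B$ be the coordinate ring of $\prod X_i$ with all $f_{ik}$ inverted.

For $1\le j\le m+r$, a \emph{blank word of type $j$} consists of $a_{ij}$ ordered slots of colour $i$, for each $i$. A \emph{word} is obtained by writing one of the letters $f_{ik}$ in each slot of colour $i$. Let $g_\omega$ be the product of the letters of the word $\omega$. The words of types $j\le m$ give generators of $\Phi(\fa)$. The other words are the single letters.

Take a variable $\rho_\omega$ for each word, and write $\rho=(\rho',\rho'')$, where $\rho'$ belongs to the types $j\le m$. Let $\sigma_j(\rho)$ be the sum of the variables of type $j$. Let $z_{ik}(\rho)$ be the sum of all $\rho_\omega$, each weighted by the number of occurrences of $f_{ik}$ in $\omega$. Then $|z_i(\rho)|=s_i(\sigma(\rho))$ and $g^\rho=\prod_if_i^{z_i(\rho)}$. Through these substitutions, elements of $T\otimes_PE(v)$ define elements of $B[\rho]g^\rho$, and $\delta$ becomes $g^\rho$. Put
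\[
\cG=\sum_{\kappa,\kappa'\ge0,\ s(\kappa')=s(\kappa)+1}D\cdot\ff\rho\kappa\,g^{\rho-\kappa+\kappa'}\ \subseteq\ B[\rho]g^\rho .
\]
As in subsection \ref{chain}, this is a $\C[\rho]$-submodule.

\begin{proposition}\label{reduce}
{\rm(1)} For $\varphi\in\C[s]$, we have $\varphi\delta\in\cG$ if and only if $b\mid\varphi$.

\noindent{\rm(2)} For all $v\in\Z^r$ we have $J_vE(v)\subseteq\cG$.

\noindent{\rm(3)} In $T\otimes_PL$ we have
\begin{equation}\label{relation}
b(s)\,\delta\in\sum_{v\in\Z^r}J_vL(v).
\end{equation}
\end{proposition}

\begin{proof}
(1) Setting $\rho''=0$ maps $\cG$ onto the right side $\cG'$ of \eqref{def} for $\Phi(\fa)$. This gives one implication. For the other, consider the set of $y\in B[\rho']g^{\rho'}$ such that $y_c:=y\,\ff{(\rho'')}cf^{\rho''-c}$ lies in $\cG$ for all $c\ge0$. It is stable under multiplication by regular functions. For a vector field $\xi$,
\[
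(\xi y)_c=\xi(y_c)-\sum_{i,k}\xi(f_{ik})\,y_{c+\epsilon_{ik}}.
\]
So this set is a $D$-module. It contains the generators $\ff{(\rho')}\kappa g^{\rho'-\kappa+\kappa'}$ of $\cG'$, hence $b(s)g^{\rho'}$. Taking $c=0$ gives $b\delta\in\cG$.

(2) It suffices to treat $\varphi\,\ff zcf^{z-c+c'}$, where $\varphi\in J_v$ and $|c_i'|-|c_i|=v_i$ for all $i$. Let $U$ be the set of $\kappa\ge0$ for which there is $\kappa'\ge0$ with
\[
z(\kappa')=z(\kappa)-c+c',\qquad s(\kappa')=s(\kappa)+1 .
\]
The set $U$ is stable under increasing $\kappa$, and $\ff\rho\kappa f^{z-c+c'}\in\cG$ for $\kappa\in U$. By Lemma \ref{falling} we need only show that $\varphi\ff zc$ vanishes at every $\kappa\notin U$.

Suppose it is non-zero at $\kappa$. Then $z'=z(\kappa)-c+c'\ge0$, and $\sA\sigma(\kappa)+(v,1)=\sA\mu$ for some $\mu\in\N^{m+r}$. Take $\mu_j$ blank words of each type $j$. Together they have exactly $|z_i'|$ slots of colour $i$, so we can fill them using each letter $f_{ik}$ exactly $z'_{ik}$ times. Counting the resulting words gives the required $\kappa'$.

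(3) By (1) there is a finite sum
\[
b(s)\delta=\sum_{\kappa,\kappa'}\ff\rho\kappa\ Q_{\kappa,\kappa'}f^{z-z(\kappa)+z(\kappa')},\qquad Q_{\kappa,\kappa'}\in D,\quad s(\kappa')=s(\kappa)+1.
\]
After removing the symbol $\delta$, this is an identity in $B[\rho]$. Apart from the factors $\ff\rho\kappa$, its terms depend on $\rho$ only through $\sigma$ and $z$.

Fix natural numbers $\sigma_j\gg0$ and $z_{ik}$ with $|z_i|=s_i(\sigma)$. Take $\sigma_j$ blank words of each type $j$. Independently for each $i$, fill the $s_i$ slots of colour $i$ with a uniformly random arrangement in which $f_{ik}$ occurs $z_{ik}$ times. Let $\rho_\omega$ be the number of copies of $\omega$ obtained. Then $\ff\rho\kappa$ counts the ways to choose an ordered list of $\kappa_\omega$ distinct copies of $\omega$, for every $\omega$. There are $\ff\sigma{\sigma(\kappa)}$ ways to choose disjoint lists of blank words of the right types. Multiplying by the probability that they are filled as prescribed, we find the expected value
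\begin{equation}\label{average}
\mathbb E\big(\ff\rho\kappa\big)=\ff\sigma{\sigma(\kappa)}\prod_{i=1}^r\frac{\ff{z_i}{z_i(\kappa)}}{\ff{s_i}{|z_i(\kappa)|}} .
\end{equation}
Take expected values in our identity. The points $(\sigma,z)$ considered are Zariski dense in the linear space defined by $|z_i|=s_i(\sigma)$. So in $T\otimes_P\bigotimes_iV_i$ we get
\[
b(s)\delta=\sum_{\kappa,\kappa'}\ff\sigma{\sigma(\kappa)}\ Q_{\kappa,\kappa'}\bigotimes_i\frac{(\delta_i)_{z_i(\kappa),z_i(\kappa')}}{\ff{s_i}{|z_i(\kappa)|}} .
\]
With $v_i=|z_i(\kappa')|-|z_i(\kappa)|$ we have $\sA\sigma(\kappa)+(v,1)=\sA\sigma(\kappa')\in S$, so the summand lies in $J_vL(v)$. Since $T$ is free over $P$, the identity holds in $T\otimes_PL$.
\end{proof}

We introduce three ideals:
\[
\widetilde\fI=\sum_{v\in\N^r}J_v\,b^{[v]}\subseteq T,\qquad
\fn_0=\sum_{v\in\N^r}I(\Sigma_v)\,b^{[v]}\subseteq P[s],\qquad
\fn=\{\varphi\in P[s]:\varphi\delta\in\cG\}.
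\]
The first sum is unchanged if $v$ runs over $\Z^r$. By \eqref{sigma} and Proposition \ref{reduce},
\[
\widetilde\fI\delta\subseteq\cG,\qquad \fn_0\subseteq\widetilde\fI\cap\fn,\qquad \fn\cap\C[s]=(b).
\]

\begin{lemma}\label{zeros}
{\rm(1)} Let $\zeta=(\gamma,\gamma_0)\in Z(\fn_0)$, and put $k_i=\inf\{k\in\N:\gamma_i+k\in W_i\}\in\N\cup\{\infty\}$. For every $v\in\N^r$ with $v\le k$ we have $b^{[v]}(\gamma)\ne0$ and $\zeta+(v,0)\in\Sigma$. Moreover, $\Sigma$ contains every $(\gamma',\gamma_0)$ such that $\gamma_i'=\gamma_i+k_i$ for all $i$ with $k_i<\infty$.

\noindent{\rm(2)} The ideal $\widetilde\fI\cap\C[s]$ has a monic generator $\widetilde\beta$, whose set of roots is $W$.

\noindent{\rm(3)} The polynomial $\beta$ exists, and $b\mid\beta\mid\widetilde\beta$.
\end{lemma}

\begin{proof}
(1) Lemma \ref{lattice}(2) gives $b^{[v]}(\gamma)\neq0$. Hence $\zeta\in\Sigma_v$, and \eqref{sigma} applies. The last assertion follows because $\N$ is Zariski dense in $\C$.

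(2) The set $W$ is finite by \eqref{sigma} and Lemma \ref{finite} with $I=\{1,\dots,r\}$ and $v=0$. By (1), $s$ takes values in $W$ on $Z(\fn_0)$. So $\widetilde\beta$ exists and has its roots in $W$. Conversely, let $(\gamma,\gamma_0)\in\Sigma$ with $\gamma\in\prod W_i$, and choose $\sigma\in Z(J_0)$ above it. If $v\in\N^r$ is non-zero, then $b^{[v]}(\gamma)=0$. So $\sigma\in Z(\widetilde\fI)$ and $\widetilde\beta(\gamma_0)=0$.

(3) We claim that setting $\sigma_{m+1}=\dots=\sigma_{m+r}=0$ maps $\widetilde\fI$ onto $\fI$. For $u\in\Z^m$ with $|u|=1$ we have $\ff\sigma{u_-}\in J_{\ell(u)}$, so the image contains $\fI$. Conversely, let $\ff\sigma\mu\in J_v$ with $\mu\in\N^m$. There is $\mu'\in\N^m$ with $|\mu'|=|\mu|+1$ and $\ell(\mu')\le\ell(\mu)+v$. The generator of $\fI$ indexed by $u=\mu'-\mu$ then divides the image of $\ff\sigma\mu b^{[v]}$.

The claim gives $\beta\mid\widetilde\beta$. Setting $\rho''=0$ in $\widetilde\fI\delta\subseteq\cG$ gives $\fI g^{\rho'}\subseteq\cG'$, so $b\mid\beta$.
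\end{proof}

\subsection{Proof of $b_{\Phi(\fa)}=\beta$}\label{proofmain}
By Lemma \ref{zeros}(3) it remains to prove $b(s)\in\widetilde\fI$ in cases (a) and (b). This can be checked locally. Fix $\gamma\in\C^r$ and put
\[
\pi_i=s_i-\gamma_i,\qquad R_i=\C[s_i]_{(\pi_i)},\qquad T_\gamma=T\otimes_P\bigotimes_iR_i .
\]
We must show $b(s)\in\widetilde\fI T_\gamma$. In this subsection $L_i(k)$ denotes the localization at $\gamma_i$.

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(a)}]
Put $L_i'(k)=b_i^{[k]}R_i\delta_i$. If $\gamma_i\in\N$, then $L_i'(k)=R_i\delta_i$ for all $k$. Applying $\ev$ to the $i$-th factor in \eqref{relation}, we may replace $L_i$ by $L_i'$ for these $i$.

Call a decreasing chain $(M(k))_{k\in\Z}$ of torsion-free $R_i$-modules \emph{admissible} if the quotients $M(k)/M(k+1)$ are killed by a power of $\pi_i$, almost all of them are zero, and all of them are zero when $\gamma_i\in\N$. By Lemma \ref{lattice}(1) and (2), the chains $L_i$ and $L_i'$ are admissible. By Lemma \ref{lattice}(4), the modules $L_i(k)/L_i'(k)$ form a chain inside $V_i/\C(s_i)\delta_i$, and it is admissible too.

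To a chain attach the graded $\C[s_i,x_i]$-module $\cR(M)=\bigoplus_kM(k)x_i^{-k}$. Its submodules $\cR(M)\cap M(j)[x_i^{\pm1}]$ have successive quotients
\begin{equation}\label{pieces}
\big(M(j)/M(j+1)\big)\otimes x_i^{-j}\C[x_i].
\end{equation}
So for admissible $M$, the module $\cR(M)$ has a finite filtration with quotients of two kinds:
\begin{itemize}
\item $N[x_i^{\pm1}]$, where $N$ is torsion-free, hence flat, over $\C[s_i]$;
\item direct sums of shifted copies of $\C[s_i,x_i]/(\pi_i)$, and these occur only if $\gamma_i\notin\N$.
\end{itemize}

Consider the graded $P[x]$-module $\cQ=\bigoplus_{v\in\Z^r}(T/J_v)x^v$. We claim that for admissible chains $M_1,\dots,M_r$,
\begin{equation}\label{tor}
\Tor_1^{P[x]}\Big(\cQ,\bigotimes_i\cR(M_i)\Big)=0 .
\end{equation}
By the filtrations, we may replace the $i$-th factor by $\C[s_i,x_i]/(\pi_i)$ for $i$ in some set $I$ on which $\gamma_i\notin\N$, and by $N_i[x_i^{\pm1}]$ for $i\notin I$. The Tor module is then obtained from $H_1(\pi_I;\cQ[x_i^{-1}:i\notin I])$ by tensoring with the flat modules $N_i$. The graded pieces of this localization of $\cQ$ are the rings $T/J_v^I$. So \eqref{tor} follows from Lemma \ref{koszul}.

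The cokernel of the injection $\bigotimes\cR(L_i')\to\bigotimes\cR(L_i)$ has a finite filtration by modules as in \eqref{tor}. Hence the map stays injective after tensoring with $\cQ$. We compute its degree zero part from $\cQ=T[x^{\pm1}]/\bigoplus J_vx^v$, and obtain an injection
\[
T_\gamma/\widetilde\fI T_\gamma\ \longrightarrow\ (T\otimes_PL)\Big/\sum_vJ_vL(v),\qquad\varphi\longmapsto\varphi\delta .
\]
By \eqref{relation} it sends $b(s)$ to zero. Thus $b(s)\in\widetilde\fI T_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(b)}]
Write \eqref{relation} as a finite sum of pure tensors. For each $i$ we construct an $R_i$-linear form $\psi_i$ on a submodule of $V_i$ containing $\delta_i$ and all the $i$-th factors that occur. It will satisfy $\psi_i(\delta_i)=1$ and send each occurring factor from $L_i(k)$ into $b_i^{[k]}R_i$. Applying $\bigotimes\psi_i$ then gives $b(s)\in\widetilde\fI T_\gamma$.

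If $\gamma_i+\N$ does not meet $W_i$, then all $b_i^{[k]}$ are units of $R_i$, and we take $\psi_i=\ev$. Otherwise there is exactly one $k_0\in\Z$ with $\gamma_i+k_0\in W_i$, and $k_0\ge0$. By Lemma \ref{lattice}, $L_i(k)$ equals $L_i(0)$ for $k\le k_0$ and $L_i(k_0+1)$ for $k>k_0$. Correspondingly, $b_i^{[k]}R_i$ equals $R_i$ or $cR_i$, where $c=b_i^{[k_0+1]}$.

By the same lemma, $M=c^{-1}L_i(k_0+1)$ contains $L_i(0)$, and $M/R_i\delta_i$ is torsion-free. Let $M'\subseteq M$ be generated by $\delta_i$, the occurring factors, and the elements $c^{-1}y$ for the occurring factors $y\in L_i(k_0+1)$. Then $M'/R_i\delta_i$ is finitely generated and torsion-free, hence free. A retraction $M'\to R_i\delta_i\cong R_i$ is the required $\psi_i$.
\end{proof}

So far $b_i^{[k]}$ had the meaning of subsection \ref{chain}. Case (a) with $r=1$ and $\Phi=(x_1^k)$ says that $b_{\fa_1^k}(s)$ is a scalar multiple of $b_1^{[k]}(ks)$. So the two definitions agree, and Theorem \ref{main} is proved. We have also shown that $b=\widetilde\beta$ in cases (a) and (b).

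\section{Arbitrary monomial ideals}\label{general}

\subsection{The set of roots}

\begin{proof}[Proof of Theorem \ref{roots}]
The first two assertions follow from Lemma \ref{zeros} and the equality $b=\widetilde\beta$ in cases (a) and (b).

Let $r=2$ and $\gamma_0\in W$. Choose $\gamma\in W_1\times W_2$ with $\zeta=(\gamma,\gamma_0)\in\Sigma$ and with $\gamma_1+\gamma_2$ minimal. We keep the notation of subsection \ref{proofmain}, put $\pi=(\pi_1,\pi_2)$, and localize all $P[s]$-modules at $\zeta$.

Let $v\le0$ be a non-zero integer vector with $\gamma+v\in W_1\times W_2$. By minimality, some $\varphi\in P[s]$ vanishes on $\Sigma-(v,0)$ and not at $\zeta$. The Brian\c con-Skoda theorem in dimension two says that $\overline{\Phi^{k+1}}\subseteq\Phi^k$, see \cite{LS81}. Hence, for $\mu\in\N^{m+r}$, the condition $\sA\mu+(v,1)\in\overline S\setminus S$ implies $\sA\mu+(v,0)\in\Omega_0$. By Lemma \ref{falling} we get $\varphi\overline J_v\subseteq J_v$. So $J_v=\overline J_v$ at $\zeta$, and Lemma \ref{koszul} gives $H_1(\pi;T/J_v)=0$ there.

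Now put $\overline L_i(k)=(L_i(k)+L_i(1))/L_i(1)$ and $G=\overline L_1(0)\otimes\overline L_2(0)$. By \eqref{pieces}, $\cR(\overline L_1)\otimes\cR(\overline L_2)$ contains $G[x]$. The quotient has a finite filtration by direct sums of modules $x^{-v}P[x]/(\pi)$ with $v$ as above. The degree zero part of $\Tor_1^{P[x]}(\cQ,x^{-v}P[x]/(\pi))$ is $H_1(\pi;T/J_v)=0$. Tensoring with $\cQ$ and taking degree zero therefore gives an injection
\[
(T/J_0)\otimes_PG\ \longrightarrow\ (T\otimes_P\overline L)\Big/\sum_vJ_v\overline L(v).
\]

The operators in $(\cW_i)_0$ commute with $s_i$ and preserve each localized $L_i(k)=E_i(k)$. Applying them to \eqref{relation} shows that $b(s)$ kills the image of this injection, hence its source. The module $G$ is non-zero and is killed by a power of $(\pi)$, so it has $P/(\pi)$ as a quotient. Thus $b(s)$ kills the localization of $T/(J_0+(\pi))$ at $\zeta$. This localization is non-zero by \eqref{sigma}, so $b(\gamma_0)=0$.
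\end{proof}

\subsection{Counterexamples}
Let $r\in\{2,3\}$ and $d\ge5$. Put $x'=x_1\cdots x_{r-1}$, $\fm=(x_1,\dots,x_r)$ and
\[
\Phi=x'\cdot\Big((x_r^d)+(x_1^{d-1},\dots,x_{r-1}^{d-1})\,\fm+\big((x')^{d-2}x_r^{d-1}\big)\Big).
\]
Let $w=(1,\dots,1,d)$ be the exponent of the first generator, and let $w_i=w+d\epsilon_i-d\epsilon_r$ for $i<r$. Define $\theta:\C^r\times\C\to\C^r$ by $\theta(n,k)=n-kw$. The semigroup $\Gamma=\theta(S)$ is generated by $\N^r$, the vectors $(d-1)\epsilon_i+\epsilon_l-d\epsilon_r$ with $i<r$ and $l\le r$, and
\[
\theta^*=(d-2,\dots,d-2,-1).
\]
Looking at the first $r-1$ coordinates of these generators, we see that $\theta^*$ is a minimal element of $\Gamma$.

\begin{lemma}\label{line}
Let $v\in\Z^r$, and let $\zeta\in\R^{r+1}$ have negative coordinates. Suppose that $\eta=\theta(\zeta)+v-w$ satisfies $|\eta|\ge0$ and $\eta_i\ge0$ for $i<r$. If $\theta(\zeta)\in\Gamma$ and $\eta\notin\Gamma$, then near $\zeta$ the set $\Sigma_v$ is the line $\zeta+\C(w,1)$. Otherwise $\zeta\notin\Sigma_v$.
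\end{lemma}

\begin{proof}
If $\theta(\zeta)\in\Gamma$ and $\eta\notin\Gamma$, then $(\theta(\zeta)+kw,k)\in\Omega_v$ for $k\gg0$. So $\Sigma_v$ contains the line.

Conversely, let $\sA(\mu+\N^F)\subseteq\Omega_v$ and $\zeta\in\sA(\mu+\C^F)$. Then $\sA\mu+(v,1)$ does not belong to $S_F=S+\sA\Z^F$. The cone spanned by $S$ is given by
\[
\theta_i\ge0\ (i<r),\qquad|\theta|\ge0,\qquad n_r\ge0,\qquad k\ge0 .
\]
Its extremal rays are spanned by the $(\epsilon_l,0)$, the $(w_i,1)$ and $(w,1)$. Let $\tau$ be the smallest face containing the columns indexed by $F$, so that $S_F=S+\Z(S\cap\tau)$. Since no coordinate of $\zeta$ lies in $\N$, none of $n_1,\dots,n_r,k$ vanishes identically on $\tau$.

If $\tau$ is the ray through $(w,1)$, then $\sA(\mu+\C^F)$ is our line and $S_F=\Z^{r+1}\cap\theta^{-1}(\Gamma)$. Hence $\theta(\zeta)\in\Gamma$ and $\eta\notin\Gamma$.

Otherwise, since $w+d\epsilon_i=w_i+d\epsilon_r$, the face $\tau$ contains some $(w_i,1)$, or both $(w,1)$ and $(\epsilon_r,0)$. In the first case $\C[S_F]$ contains all $x_l/x_i$, and in the second it contains $x_r^{-1}$. In both cases it is a localization of the Rees algebra of $x'\fm^d$, so it is normal. Hence one of the forms $\theta_i$ $(i<r)$, $|\theta|$ vanishes on $\tau$ and is negative at $\sA\mu+(v,1)$. It is then negative at $\zeta+(v,1)$, contrary to the assumption on $\eta$.
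\end{proof}

In both examples we fix a number $\lambda$ such that Lemma \ref{line}, with $v=0$, applies at every point of $\prod W_i\times\{-\lambda\}$. Then $\Sigma$ contains no line through such a point on which $s$ is constant. So for a zero of $\fn$ with $s=-\lambda$, all the numbers $k_i$ of Lemma \ref{zeros}(1) are finite. We write $\fm_n$ for the ideal of the origin in $\mathbb A^n$.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Take $r=2$ and $d=\lambda=5$, so that
\[
\Phi=(x_1x_2^5,\ x_1^4x_2^4,\ x_1^5x_2,\ x_1^6),\qquad w=(1,5),\qquad\theta^*=(3,-1).
\]
Let $\fa_2=\fm_{21}\fm_{22}$ on $\mathbb A^{21}\times\mathbb A^{22}$. On $\mathbb A^3$ let
\[
\fa_1=(y_1y_2)\cdot(y_1-1,y_2-1),\qquad\fa_1'=(y_1y_2)\cdot(y_2-1,y_3).
\]
By the product formula applied locally, both ideals have $b^{[k]}=(s+1)^2\cdots(s+k)^2(s+k+1)$. We show that $-5$ is a multiple root for $\fa_1'$ and not for $\fa_1$.

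On the open set $y_2\ne0$ we have $\fa_1'=(y_1)\cdot(y_2-1,y_3)$. Apply Theorem \ref{main}(b) to the four ideals $(y_1)$, $(y_2-1,y_3)$, $\fm_{21}$, $\fm_{22}$ and the monomial ideal $\Phi(x_1x_2,x_3x_4)$. Restrict $\fI$ to the line $\sigma=(s,0,0,0)$. The generator indexed by $u$ restricts to zero unless $u_2,u_3,u_4\ge0$. In that case $v=\sum u_ja_j$, formed with the exponents of $\Phi$, lies in $w+\Gamma$, and the generator restricts to a multiple of
\[
\prod_{0\le j<v_1}(s+1+j)(s+2+j)\prod_{0\le j<v_2}(5s+21+j)(5s+22+j).
\]
This is divisible by $(s+5)^2$ unless $v\le(4,3)$ or $v\le(3,4)$. Both are impossible, because $w+\theta^*=(4,4)$ is minimal in $w+\Gamma$. Hence $(s+5)^2\mid b_{\Phi(\fa_1',\fa_2)}$.

Locally $\fa_1$ is either the ideal of a line or $(y_1y_2)$, so it suffices to treat these two ideals. Let $\zeta=(\gamma,-5)\in Z(\fn)$, and let $k$ be as in Lemma \ref{zeros}(1). It is enough to show that the localization $\fn_\zeta$ contains $s+5$.

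Lemma \ref{line} applies at the points $(\gamma',-5)$ with $\gamma'\in\{-1,-2\}\times\{-21,-22\}$, where $\eta=(4,20)+\gamma'$. In particular $(-1,-21,-5)\notin\Sigma$. Since $b^{[k]}$ is a unit at $\zeta$ and $\Sigma_k\subseteq\Sigma-(k,0)$, the ideal $\fn_\zeta$ contains the ideal of the line $\zeta+\C(1,5,1)$. So we need only show that it contains $s_1-\gamma_1$ or $s_2-\gamma_2$.

For the ideal of a line, $b_1=s+2$. As $x_1^6\in\Phi$, the set $\Sigma_{(6,0)}$ is empty. So $\fn$ contains $b_1^{[6]}(s_1)$, which has simple roots. For $(y_1y_2)$ we have $W_1=\{-1\}$, which forces $\gamma+k=(-1,-22)$. Then $\zeta\notin\Sigma_v$ for $v=k+\epsilon_2$, so $b^{[v]}\in\fn_\zeta$. By Lemma \ref{lattice}(2), $b^{[v]}$ divides $s_2-\gamma_2$ in the local ring at $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Take $f$, $U$ and $\alpha=n_0/N$ from Theorem \ref{saito}, and put $X_1=U\times\mathbb A^{n_0}$. Inside two different non-zero smooth fibres of $f$, choose nonsingular closed subvarieties $Y$ and $Y'$ of $X_1$, of codimensions $n_0+1$ and $n_0$. Let $\mathfrak c$ and $\mathfrak c'$ be the $N$-th powers of their ideals, and put
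\[
\fa_1=f\cdot\mathfrak c,\qquad\fa_1'=f\cdot\mathfrak c\cdot\mathfrak c'.
\]
By Lemma \ref{lattice}(2) and Theorem \ref{roots}, the polynomials $b_{\mathfrak c^k}$ and $b_{(\mathfrak c')^k}$ have simple roots $-(n_0+j)/(Nk)$, with $1\le j\le Nk$ and $0\le j<Nk$ respectively. The one extra root $-\alpha/k$ of the second is a root of $b_{f^k}$, by Lemma \ref{lattice}(4). Hence $b_{\fa_1^k}=b_{(\fa_1')^k}$ for all $k$.

Let $d$ be a large multiple of $N$, and put $\lambda=d-2+\alpha$ and $n=\lambda d+1\in\N$. Take $\fa_2=\fm_1^N$ and $\fa_3=\fm_n$. Set
\[
\gamma^*=(-\alpha,-\alpha,-n),\qquad\zeta^*=(\gamma^*,-\lambda),\qquad\text{so that }\theta(\zeta^*)=\theta^*.
\]
For $\gamma'\in W_{\fa_1'}\times W_2\times W_3$ we have $\theta(\gamma',-\lambda)-w=(d+O(1),d+O(1),-d-1)$, so Lemma \ref{line} applies. If $(\gamma',-\lambda)\in\Sigma$, then $\theta^*+\gamma'-\gamma^*\in\Gamma$. In that case $\gamma'-\gamma^*$ is integral, hence $\le0$ because $\alpha<1$, hence zero by the minimality of $\theta^*$. Conversely $\zeta^*\in\Sigma$, since $\theta^*-w\notin\Gamma$.

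By Theorem \ref{roots}, $-\lambda$ is a root for $\Phi(\mathfrak c',\fa_2,\fa_3)$, to which case (b) applies. It is not a root for $\Phi(\mathfrak c,\fa_2,\fa_3)$, since $-\alpha\notin W_{\mathfrak c}$. It remains to show that it is not a root for $\Phi((f),\fa_2,\fa_3)$. We prove that for this triple $\fn$ has no zero $\zeta=(\gamma,-\lambda)$.

For such a zero, Lemma \ref{zeros}(1) gives $\gamma+k=\gamma^*$. If some $k_i>0$, then $\zeta^*-(\epsilon_i,0)\in\Sigma$, contrary to Lemma \ref{line} and the minimality of $\theta^*$. So $\zeta=\zeta^*$. We localize at this point and show that $\delta\in\cG$.

Choose $Q$ with $f^{-\alpha}=Qf^{1-\alpha}$. Then $f^{s_1}=Qf^{s_1+1}+(s_1+\alpha)y$, where $y\in\mathcal O(X_1)[s_1]f^{s_1-K}$ for some $K\ge0$ independent of $d$. Therefore
\begin{equation}\label{three}
\delta=Qf^{s_1+1}\otimes\delta_2\otimes\delta_3\ +\ y\otimes(s_2+\alpha)\delta_2\otimes\delta_3\ +\ (s_1-s_2)\,y\otimes\delta_2\otimes\delta_3 .
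\end{equation}
In the localization, $y\in E_1(-K)$. Since $-\alpha+j>0$ for $j\ge1$, and $-\alpha$ is a simple root of $b_2$, Lemma \ref{lattice}(2) gives $Qf^{s_1+1}\in E_1(2d)$ and $(s_2+\alpha)\delta_2\in E_2(2d)$. So the first two terms of \eqref{three} lie in $E(v)$ for $v=(2d,0,0)$ and $v=(-K,2d,0)$ respectively. For these $v$, the vector $\eta=\theta^*+v-w$ dominates $2(w_1-w)$ or $2(w_2-w)$, so $\eta\in\Gamma$. By Lemma \ref{line}, $\zeta^*\notin\Sigma_v$. By \eqref{sigma} and Proposition \ref{reduce}(2), both terms lie in $\cG$.

For $v=(-K,0,0)$ and $d\ge K+7$, Lemma \ref{line} shows that $s_1-s_2$ vanishes on $\Sigma_v$ near $\zeta^*$. So the third term lies in $\cG$ as well. Thus $\zeta^*\notin Z(\fn)$, as required.
\end{proof}

\subsection{A lower bound for multiplicities}

\begin{proof}[Proof of Theorem \ref{lower}]
Write $I=I_C$. For $i\in I$, put $\pi_i=s_i+\alpha_i$, and let $\overline L_i$ be the localization of $L_i/L_i(1)$ at $-\alpha_i$. By Lemma \ref{lattice}, it is killed by a power of $\pi_i$, and the class of $\delta_i$ has annihilator $(\pi_i^{e_i})$. For $i\notin I$, put $\pi_i=s_i$, and map $L_i$ to $\overline L_i=\C[s_i]/(s_i)$ by $\ev$. We get a $P$-linear map $y\mapsto\overline y$ from $L$ to $\overline L=\bigotimes\overline L_i$. For large $N$, the target is a module over the finite-dimensional algebra $\Lambda=P/(\pi_1^N,\dots,\pi_r^N)$.

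Since all $\alpha_i>0$, the function $\nu$ is positive on $C\setminus\{0\}$. So $\Pi=\{n\in C:\nu(n)=1\}$ is a polytope of dimension $\dim C-1$. It is a face of the polyhedron $\{n:n\cdot a_j\ge h_j,\ 1\le j\le m+r\}$. Let $F$ be the set of $j$ for which equality holds on all of $\Pi$. Choose $F_0\subseteq F$ such that $(a_j)_{j\in F_0}$ is a basis of the span of $(a_j)_{j\in F}$. For $\xi\in\R^{m+r}$ near $h=(h_j)$, define
\[
\Pi_\xi=\{n\in\R^r:\ n\cdot a_j=\xi_j\ (j\in F_0),\ \ n\cdot a_j\ge\xi_j\ (j\notin F)\},
\]
\[
\Psi(\xi)=\int_{\Pi_\xi}\exp(n_1s_1+\dots+n_rs_r)\,dn\ \in\Lambda .
\]
The polytopes $\Pi_\xi$ are parallel to $\Pi_h=\Pi$, and $dn$ is a translate of a fixed Lebesgue measure of dimension $\dim\Pi$. The function $\Psi$ is continuous near $h$. Let $T$ act on distributions near $h$ by $\sigma_j=\partial/\partial\xi_j$. We need two properties of $\Psi$.

First, adding $t(a_{ij})_j$ to $\xi$ translates $\Pi_\xi$ by $t\epsilon_i$. So $\sum_ja_{ij}\,\partial\Psi/\partial\xi_j=s_i\Psi$. Hence $\varphi\otimes y\mapsto(\varphi\Psi)\,\overline y$ is a well-defined map from $T\otimes_PL$ to germs at $h$ of $\overline L$-valued distributions.

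Second, let $v_i\le0$ for all $i\in I$, and let $\sA\mu+(v,1)\in S$ with $\mu\ge0$. We claim that $\ff\sigma\mu\Psi=0$ near $h$. For $n\in\Pi$, the linear form $(n,-1)$ is non-negative on $S$, so
\[
\sum_j\mu_j(n\cdot a_j-h_j)\ge1-n\cdot v\ge1 .
\]
Thus $K=\{j\notin F:\mu_j>0\}$ is non-empty, and no point of $\Pi$ satisfies $n\cdot a_j=h_j$ for all $j\in K$. Take the iterated difference of $\Psi$, with step $\varepsilon>0$, in the variables $\xi_j$, $j\in K$. Up to sign, it is the integral over the set of $n\in\Pi_\xi$ with $n\cdot a_j<\xi_j+\varepsilon$ for all $j\in K$. By compactness this set is empty for $\xi$ near $h$ and $\varepsilon$ small. So $\prod_{j\in K}\sigma_j$ kills $\Psi$ near $h$. This product divides $\ff\sigma\mu$, which proves the claim.

Our map therefore kills every $J_vL(v)$: either the claim applies, or $v_i\ge1$ for some $i\in I$ and $L(v)$ maps to zero in $\overline L$. By \eqref{relation}, $b(s)$ kills $\Psi\overline\delta$, where $s$ acts as the derivative in the direction $h$.

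This ordinary differential equation also holds on the line $\xi=th$, for $t$ near $1$. Indeed, it holds for the mollifications of the continuous function $\Psi\overline\delta$, these converge locally uniformly, and the solutions with values in $\Lambda\overline\delta$ form a finite-dimensional space. Since $\Pi_{th}=t\Pi$ and $\sum_{i\in I}\alpha_in_i=\lambda$ on $\Pi$,
\[
\Psi(th)\,\overline\delta=\exp(-\lambda t)\sum_{c\in\N^I}t^{\dim C-1+|c|}\Big(\int_\Pi\frac{n^c}{c!}\,dn\Big)\pi^c\,\overline\delta .
\]
All the integrals are positive, and $\pi^c\overline\delta\ne0$ exactly when $c_i<e_i$ for all $i\in I$. So the sum is a polynomial in $t$ of degree exactly $\dim C-1+\sum_{i\in I}(e_i-1)$. As $b(d/dt)$ kills this function, the theorem follows.
\end{proof}

\subsection{The strong monodromy conjecture}

\begin{proof}[Proof of Corollary \ref{smccor}]
Write $Z_{\fa_i}=\sum_nc_i(n)t^n$. Where the $\fa_i$ have orders $n_i$, the ideal $\Phi(\fa)$ has order $\nu(n)$. Hence
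\begin{equation}\label{zeta}
Z_{\Phi(\fa)}(t)=\sum_{n\in\N^r}c_1(n_1)\cdots c_r(n_r)\,t^{\nu(n)} .
\end{equation}
Fix an $N$ that works for all the $\fa_i$. The elements $1-q^k$, $k\ne0$, are units of $\Bbbk$. So the polynomials $1-q^{-N\alpha}t^N$ for distinct $\alpha$ are pairwise comaximal, and we may use partial fractions. They give a number $K$ with the following property. For each $n\ge K$, the function $k\mapsto c_i(n+Nk)$ on $\N$ is a $\Bbbk$-linear combination of the functions $\binom kjq^{-N\alpha k}$, where $-\alpha\in W_i$ and $j$ is less than the multiplicity $e_i(\alpha)$ of this root.

Fix a positive rational number $\lambda$. For each non-zero cone $C$ of the normal fan, choose $n_C\in N\Z^r$ in its relative interior. We choose it so that, for each of the finitely many $\alpha\in\prod(-W_i)$, the linear form $\alpha\cdot n-\lambda\nu(n)$ on $C$ vanishes at $n_C$ only if it vanishes on $C$.

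The $n_C$ define a barycentric subdivision of the fan. It decomposes $\N^r$ into finitely many disjoint sets
\[
n^0+\N n_{C_1}+\dots+\N n_{C_d},\qquad C_1\subsetneq\dots\subsetneq C_d,
\]
with $n^0$ and the $n_{C_l}$ in a common cone. After splitting each copy of $\N$ into $\{0\},\dots,\{K-1\}$ and $K+\N$, we may assume $n_i^0\ge K$ for $i\in I_{C_d}$. The part of \eqref{zeta} over such a set is a $\Bbbk[t]$-linear combination of series
\[
\sum_{k\in\N^d}\ \prod_{i\in I_{C_d}}\binom{\sum_lk_l(n_{C_l})_i/N}{j_i}\prod_lY_l^{k_l},\qquad
Y_l=q^{-\alpha\cdot n_{C_l}}t^{\nu(n_{C_l})},\quad j_i<e_i(\alpha_i).
\]
Expand the product of binomial coefficients, with integer coefficients, in the basis $\prod_l\binom{k_l}{m_l}$. The series becomes a combination of the fractions $\prod_lY_l^{m_l}(1-Y_l)^{-m_l-1}$. If $\nu(n_{C_l})=0$, then $1-Y_l$ is a unit of $\Bbbk$. Otherwise call $\alpha\cdot n_{C_l}/\nu(n_{C_l})$ the slope of $1-Y_l$.

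Let $H$ be the set of $l$ with slope $\lambda$. If it is non-empty, let $C$ be the largest $C_l$ with $l\in H$. Then $H$ has at most $\dim C$ elements, and $\alpha\cdot n=\lambda\nu(n)$ on $C$ by the choice of $n_C$. Only the binomial coefficients with $i\in I_C$ involve the $k_l$ with $l\in H$. Therefore
\[
\sum_{l\in H}(m_l+1)\le\dim C+\sum_{i\in I_C}\big(e_i(\alpha_i)-1\big).
\]
By Theorem \ref{lower}, the right side is at most the multiplicity $e_\lambda$ of $-\lambda$ as a root of $b$.

For sufficiently divisible $M$, a factor of slope $\lambda'$ divides $\Delta_{\lambda'}=1-q^{-M\lambda'}t^M$. So for each $\lambda$ we have found a denominator of $Z_{\Phi(\fa)}$ that is a product of polynomials $\Delta_{\lambda'}$ and contains $\Delta_\lambda$ at most $e_\lambda$ times. Here $e_\lambda=0$ if $-\lambda$ is not a root.

Take one such denominator, and for each of its finitely many slopes $\lambda$ take the denominator adapted to $\lambda$, all with a common $M$. The $\Delta_{\lambda'}$ are pairwise comaximal. So the ideal generated by these denominators contains the product in which each $\Delta_{\lambda'}$ has its smallest exponent among them. This product divides $\prod_\lambda\Delta_\lambda^{e_\lambda}$, which proves Conjecture \ref{smc} for $\Phi(\fa)$.
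\end{proof}

\end{document}
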